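\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\wgt}{wgt}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\Var}{Var}
\newcommand{\W}{\mathscr{W}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\mw}{\bar{c}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\lm}{\lambda}
\newcommand{\de}{\delta}

\begin{document}

\title[Supercritical minimum mean-weight cycles: a short proof]
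{A short proof of the supercritical asymptotics for minimum mean-weight cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Give the edges of the complete graph or digraph on $n$ vertices independent
exponential weights of mean one, and condition on every cycle having mean weight
above $1/(ne)$. Ding, Sun and Wilson proved that the smallest mean weight of a
cycle is then $(ne)^{-1}[1+\pi^2/(2\log^2 n)+O((\log n)^{-3})]$, that the optimal
cycle has length of order $(\log n)^3$, and that neither quantity concentrates on
a finer scale. We give a short, self-contained proof of the whole theorem. It
rests on an exact formula that turns cycles into random walk excursions, and on
two survival estimates obtained from explicit martingales. It needs no
eigenfunction expansion, local limit theorem or Brownian coupling.
\end{abstract}

\maketitle

\section{Introduction}

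The mean weight of a cycle in an edge-weighted graph is the average of the weights
along it, and a cycle for which this average is smallest is a \emph{minimum
mean-weight cycle} (\textsc{mmwc}). Such cycles drive the cycle-canceling
algorithm for minimum-cost circulations \cite{GT}, and algorithms for finding them
are often tested on random inputs \cite{YTO}.

Mathieu--Wilson \cite{MW} analyzed the \textsc{mmwc} of the complete graph with
i.i.d.\ exponential weights, and found two regimes, each of positive limiting
probability. In the \emph{subcritical} regime the minimum mean weight is at most
$1/(ne)$ and the optimal cycle has bounded length. In the \emph{supercritical}
regime the minimum is barely above $1/(ne)$ and the optimal cycle is long.
Ding--Sun--Wilson \cite{DSW} determined the scales of both weight and length in
the supercritical regime. The related problem of long paths with small mean weight
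was studied by Ding \cite{Ding} and recently by A\"id\'ekon--Hu \cite{AH}, who
locate its transition at the same point, to precision $o((\log n)^{-2})$. As far
as we know, the argument of \cite{DSW} is the only existing proof of their
theorem. Our purpose is to give a simpler one.

\subsection{Main result}

Let $\W_n$ be the mean weight of the \textsc{mmwc}, let $\LL_n$ be its length, and
put
\[
c_\star\equiv\frac1e\Big[1+\frac{\pi^2}{2(\log n)^2}\Big].
\]

\begin{theorem}[Ding--Sun--Wilson]\label{t:main}
Let the edges of the complete graph, or of the complete digraph, on $n$ vertices
carry independent exponential weights of mean one. To each $\ep>0$ there
corresponds $C=C(\ep)>0$ for which
\begin{equation}\label{e:tight}
\liminf_{n\to\infty}\P\Big(|n\W_n-c_\star|\le\frac{C}{(\log n)^3}
\ \text{ and }\ \frac1C\le\frac{\LL_n}{(\log n)^3}\le C
\ \Big|\ n\W_n>\frac1e\Big)\ge1-\ep,
\end{equation}
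and for which every interval $I$ of length at most $1/C$ satisfies
\begin{equation}\label{e:spread}
\limsup_{n\to\infty}\P\Big((n\W_n-c_\star)(\log n)^3\in I
\ \text{ or }\ \frac{\LL_n}{(\log n)^3}\in I
\ \Big|\ n\W_n>\frac1e\Big)\le\ep.
\end{equation}
\end{theorem}

\subsection{Proof ideas}

We keep the outline of \cite{DSW}, which builds on \cite{Ding,MW}. The centered
weights along a cycle form a walk. The graph has few very light paths, so the walk
of a light cycle essentially lives in an interval of length $H\approx\log n$. This
confinement costs a factor of about $\exp\{-\pi^2/(2H^2)\}$ per step, which
explains the value of $c_\star$. A first moment bound then excludes unwanted
cycles, and a truncated second moment produces a light one.

To carry this out, \cite{DSW} computes the principal eigenfunction of the killed
walk from a series for a delay differential equation. From it they derive
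pointwise estimates on transition densities, using the
Koml\'os--Major--Tusn\'ady coupling, and then estimates on the range and local
times of bridges. Three changes let us dispense with all of this.

First, we root each cycle at the minimum of its walk. The expected number of
$k$-cycles of a given shape is then an explicit multiple of the probability that
an \emph{unconditioned} walk has that shape and first becomes negative at time
$k$. These events are disjoint in $k$, so we need only survival probabilities and
never densities. Comparison with a damped sine function bounds these
probabilities up to an $O(1)$ change in $H$, which is all the precision the
theorem requires.

Second, we reflect the walk in $[0,H]$ and record the total amount by which it is
pushed. For a light cycle this amount is deterministically at most twice the
number of certain light paths in the graph. The sine comparison tolerates a
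bounded amount of pushing. A single first moment bound therefore gives the lower
bound on $\W_n$, both bounds on $\LL_n$, and \eqref{e:spread}. Long cycles need no
separate treatment, such as the enumeration of crossings in \cite[\S4.3]{DSW}.

Third, in the second moment we bound the indicator that a cycle is light by an
exponential. The sum over all the ways in which two cycles can overlap then
factorizes into a geometric series.

The individual tools are classical, and we indicate their sources as they appear.
No result of the papers cited above is used in the proof.

\section{Preliminaries}\label{s:prelim}

\subsection*{Notation}
Throughout, $A\equiv\log n$. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide
positive absolute constants, and a subscript, as in $\lesssim_B$, names a
parameter on which the constant may depend. The parameters $B,K,M,Q,\Delta$ are
always fixed first, and then $n$ (or $H$) is taken sufficiently large. The range
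of a finite sequence is its maximum minus its minimum.

\subsection{Cycles and paths}

Paths and cycles are simple and oriented. Cycles have length at least $2$ in the
digraph. In the undirected graph they have length at least $3$, and the two
orientations are counted separately. An \emph{arc} of a cycle is the subpath from
one of its vertices to a different one. We write $\len$ for the number of edges,
$\wgt$ for the total weight, and $\mw=\mw(\CC)\equiv n\wgt(\CC)/\len(\CC)$. A
cycle is \emph{$c$-light} if $\mw\le c$.

For $c>0$, the \emph{$c$-gain} of a path or cycle $P$ is
\[
g_c(P)\equiv\len(P)-n\wgt(P)/c ,
\]
the negative of the ``excedance'' of \cite{DSW}. It is additive over edges and
increasing in $c$, and each edge gains at most $1$. A cycle is $c$-light exactly
when its $c$-gain is nonnegative. The \emph{$c$-walk} of a path is the sequence of
$c$-gains of its initial segments, beginning with $0$.

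\begin{dfn}
Let $\CC$ be a $k$-cycle. Since $g_{\mw}(\CC)=0$, its vertices can be given
heights, with minimum $0$, so that the $\mw$-gain of every arc is its final height
minus its initial height. Almost surely just one vertex has height $0$. The
\emph{excursion} of $\CC$ is the list of heights $(x_0,\dots,x_{k-1})$, read along
$\CC$ from that vertex.
\end{dfn}

\subsection{Exponential random walks}

Let $\xi$ be an exponential variable of mean one. Under $\bP_x$, let $X$ be the
random walk started at $x$ with steps distributed as $1-\xi$. The steps have mean
zero, variance one, and density $e^{y-1}$ on $y\le1$. Put
$\sigma\equiv\min\{m:X_m<0\}$. Paths are related to $X$ by the usual many-to-one
change of measure (compare \cite[\S2]{AH}).

\begin{lemma}\label{l:paths}
For a fixed $k$-path $P$ and a measurable function $F\ge0$,
\[
\E F(\text{$c$-walk of }P)\le(ce/n)^k\,\bE_0\big[e^{-X_k}F(X_0,\dots,X_k)\big].
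\]
\end{lemma}

\begin{proof}
The $c$-gains of the edges are independent, and their density at $y\le1$ is at
most $c/n=(ce/n)\,e^{-y}\,e^{y-1}$.
\end{proof}

For cycles we root at the minimum, as in the classical cycle lemma \cite{Spitzer}.
This refines the first moment computation in \cite[\S3]{MW}.

\begin{lemma}\label{l:cycles}
Let $k$ be a possible cycle length, and let $T\subseteq\R^k$ and
$J\subseteq(0,\infty)$ be Borel sets. The expected number of $k$-cycles with
excursion in $T$ and with $\mw\in J$ equals
\[
\bP_0\big(\sigma=k,\ (X_0,\dots,X_{k-1})\in T\big)
\int_J\theta_k(s)\,ke^ks^{k-1}\,ds,
\qquad
\theta_k(s)\equiv e^{-ks/n}\prod_{i=0}^{k-1}\Big(1-\frac in\Big)\le1.
\]
\end{lemma}

\begin{proof}
There are $n(n-1)\cdots(n-k+1)$ cycles of length $k$ with a marked starting
vertex. Fix one, and parametrize its weights by $s=\mw$ and $x_1,\dots,x_{k-1}$
through
\[
w_1+\dots+w_j=(j-x_j)s/n\quad(1\le j\le k),\qquad x_0=x_k=0 .
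\]
The Jacobian is $(s/n)^{k-1}k/n$, and the joint density of the weights is
$e^{-ks/n}$. The marked vertex is the lowest, and the excursion lies in $T$,
exactly when $(x_1,\dots,x_{k-1})$ belongs to
\[
S\equiv\big\{x_j\ge0\text{ and }x_j-x_{j-1}\le1\text{ for }1\le j<k;\
(x_0,\dots,x_{k-1})\in T\big\}.
\]
(The constraint $w_k\ge0$ is automatic on $S$.) The expected number is therefore
$\operatorname{vol}(S)\int_J\theta_k(s)ks^{k-1}\,ds$. On the other hand,
$(X_1,\dots,X_{k-1})$ has density $e^{x_{k-1}-(k-1)}$ on $S$, and the next step
ends below $0$ with probability $e^{-x_{k-1}-1}$. So the probability in the
statement is $e^{-k}\operatorname{vol}(S)$.
\end{proof}

Two facts known from \cite{MW,DSW} follow at once.

\begin{cor}\label{c:short}
We have $\P(n\W_n>1/e)\ge1/e$. If $0\le c-1/e=O(A^{-2})$, then
$\P(1/e<n\W_n\le c,\ \LL_n\le A^2)\to0$.
\end{cor}

\begin{proof}
The expected number of $(1/e)$-light cycles is at most
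$\bP_0(\sigma\ge2)=1-1/e$. The expected number of cycles with $1/e<\mw\le c$ and
length at most $A^2$ is at most $\sum_{k\le A^2}\bP_0(\sigma=k)[(ce)^k-1]$. The
bracket is uniformly bounded and tends to zero for each $k$, so the sum tends to
zero. Both claims now follow from Markov's inequality.
\end{proof}

\subsection{Proof overview}

Section~\ref{s:rw} proves a lower and an upper bound on the probability that $X$
survives in an interval. Section~\ref{s:first} inserts the upper bound into
Lemma~\ref{l:cycles}, and controls the laws of $\W_n$ and $\LL_n$ on the event
$1/e<n\W_n\le c_\star+K/A^3$. Section~\ref{s:second} shows that
$n\W_n>c_\star+K/A^3$ is unlikely when $K$ is large, and assembles the theorem.

\section{Random walk estimates}\label{s:rw}

In this section $H$ is a large integer, and
\[
\tau\equiv\min\{m:X_m\notin[0,H]\},\qquad
\de(x)\equiv1+\min\{x,H-x\}\quad(0\le x\le H).
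\]
We use two properties of the steps repeatedly. A step that leaves $[0,H]$ upward
lands in $(H,H+1]$. Given the past, and given that a step leaves $[0,H]$ downward,
its landing point is distributed as $-\xi$, because $\xi$ is memoryless.

\subsection{Martingales}

We start with the standard gambler's ruin bounds.

\begin{lemma}\label{l:ruin}
For $x\in[0,H]$ we have $\bE_x\tau\lesssim H\de(x)$ and
$\bP_x(X_\tau<0)\ge(H-x)/(H+1)$.
\end{lemma}

\begin{proof}
Let $\chi(x)=(x+2)(H+1-x)$, so that $\chi(X_m)+m$ is a martingale. Since
$\chi\ge0$ on $[0,H+1]$ and $\bE\chi(-\xi)=H+1$, we have
$\bE_x\chi(X_{\tau\wedge m})\ge0$. Optional stopping gives
$\bE_x\tau\le\chi(x)\lesssim H\de(x)$. With $p=\bP_x(X_\tau<0)$, Wald's identity
now gives $x=\bE_xX_\tau\ge-p+(1-p)H$, which is the second claim.
\end{proof}

For large $L$, put $b=\pi/L$ and $a=1-b\cot b$, and define
\[
f_L(x)\equiv e^{-ax}\,\frac{\sin bx}{b},\qquad
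\lm_L\equiv e^{-a}\,\frac{\sin b}{b}.
\]
The number $z=-a+ib$ satisfies $1+z=be^{ib}/\sin b$, so
$\bE e^{z(1-\xi)}=e^z/(1+z)=\lm_L$. Multiplying by $e^{zx}/b$ and taking imaginary
parts gives
\begin{equation}\label{e:sine}
\bE f_L(x+1-\xi)=\lm_Lf_L(x)\qquad\text{for all }x\in\R .
\end{equation}
Since $a=b^2/3+O(b^4)$, we have $f_L(x)\asymp\min\{x,L-x\}$ on $[0,L]$, and
$f_L(x)\to x$ for fixed $x$ as $L\to\infty$. Also $\log\lm_L=-b^2/2+O(b^4)$, so
that, uniformly for bounded $d$,
\begin{equation}\label{e:lambda}
\log\lm_{L+d}=-\frac{\pi^2}{2L^2}+\frac{\pi^2d}{L^3}+O(L^{-4}).
\end{equation}
Damped sines are familiar sub- and supersolutions in the Brunet--Derrida theory of
killed branching random walks; see B\'erard--Gou\'er\'e \cite{BG}. This particular
one is, up to shift and scaling, the leading term of the series in
\cite[\S6]{DSW}.

\subsection{Survival estimates}

\begin{lemma}\label{l:lower}
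For all $m\ge0$ we have
$\bP_0(\tau>m,\ X_\tau<0)\gtrsim\lm_{H+1}^m/H$.
\end{lemma}

\begin{proof}
Let $\psi(x)=f_{H+1}(x+1)$. Then $\psi\le0$ on $[H,H+1]$, and \eqref{e:sine} gives
$\bE\psi(-\xi)=\lm_{H+1}\psi(-1)=0$. Discarding the steps that leave $[0,H]$ can
therefore only increase the mean of $\psi$:
\[
\bE_x[\psi(X_1);\tau>1]\ge\bE_x\psi(X_1)=\lm_{H+1}\psi(x),\qquad x\in[0,H].
\]
Iterating, $\bE_0[\psi(X_m);\tau>m]\ge\lm_{H+1}^m\psi(0)\gtrsim\lm_{H+1}^m$. On
$[0,H]$ we have $\psi(x)\le H-x\le(H+1)\bP_x(X_\tau<0)$ by Lemma~\ref{l:ruin}. The
Markov property at time $m$ finishes the proof.
\end{proof}

For the upper bound we allow the walk to be pushed back into the interval, by the
two-sided Skorokhod reflection (see \cite{KLRS}).

\begin{dfn}
Let $x_0,x_1,\dots$ be a sequence with $x_0\in[0,H]$. Its \emph{reflection} is the
sequence with $y_0=x_0$ in which $y_j$ is the point of $[0,H]$ nearest to
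$y_{j-1}+x_j-x_{j-1}$. The distance between these two points is the \emph{push} at
time $j$. A nonzero push is \emph{upward} if $y_j=0$ and \emph{downward} if
$y_j=H$. We write $Y$ for the reflection of $X$, and $R_m$ for the sum of its
pushes up to time $m$.
\end{dfn}

Note that $Y$ is a Markov chain, that $|X_m-Y_m|\le R_m$, and that $R_m=0$ exactly
when $\tau>m$. The next proof discounts by $e^{-R_m}$, a discrete version of an
elastic boundary condition.

\begin{lemma}\label{l:upper}
Fix an integer $Q\ge0$. For all $m\ge H^2$ and $x\in[0,H]$,
\[
\bP_x(R_m\le Q)\lesssim_Q\lm_{H+6}^m\,\de(x)/H .
\]
\end{lemma}

\begin{proof}
Let $\lm=\lm_{H+6}$ and $\phi(x)=f_{H+6}(x+3)$, so that $\phi\asymp\de$ on
$[0,H]$. We claim that
\begin{equation}\label{e:super}
\bE_x[\phi(Y_1)e^{-R_1}]\le\bE_x\phi(X_1)=\lm\phi(x),\qquad x\in[0,H].
\end{equation}
Steps that stay in $[0,H]$ contribute equally to the two expectations. For
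$0\le u\le1$,
\[
(\log\phi)'(H+u)=-a-b\cot(b(3-u))\ge-a-\tfrac12\ge-1 ,
\]
so $\phi(H)e^{-u}\le\phi(H+u)$. This handles the steps that leave upward. Given
that the step leaves downward, the two conditional means are
\[
\bE[\phi(0)e^{-\xi}]=\tfrac12f_{H+6}(3)=\tfrac32+o(1)
\quad\text{and}\quad
\bE\phi(-\xi)=\lm f_{H+6}(2)=2+o(1).
\]
This proves \eqref{e:super}. Iterating it gives
$\bE_x[\phi(Y_j)e^{-R_j}]\le\lm^j\phi(x)$, and hence
\begin{equation}\label{e:weighted}
\bE_x[\de(Y_j);R_j\le Q]\lesssim e^Q\lm^j\de(x),\qquad j\ge0 .
\end{equation}
If $R_{H^2}\le Q$, then $X$ stays in $[-Q,H+Q]$ for $H^2$ steps. By
Lemma~\ref{l:ruin} for that interval and Markov's inequality,
$\bP_y(R_{H^2}\le Q)\lesssim_Q\de(y)/H$ for $y\in[0,H]$. Now apply the Markov
property at time $j=m-H^2$, and use \eqref{e:weighted} and $\lm^{-H^2}\lesssim1$.
\end{proof}

\subsection{Exponential moments}

We will also use the case $Q=0$ in summed form. The second bound below controls
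the time spent near the endpoints; for $\rho=1$, bounds of this type are standard
(see e.g.\ \cite{AHZ}).

\begin{cor}\label{c:green}
Let $1\le\rho\le1+6/H^2$, let $N\ge1$ be an integer, and put
$\Lambda\equiv1+H^{-3}\sum_{m<N}(\rho\lm_{H+6})^m$. For $x\in[0,H]$,
\[
\bE_x\rho^{\tau\wedge N}\lesssim\Lambda\de(x)
\qquad\text{and}\qquad
\bE_x\sum_{m<\tau\wedge N}\rho^me^{-\de(X_m)/4}\lesssim\Lambda\de(x).
\]
\end{cor}

\begin{proof}
For the first bound, take expectations in
\begin{equation}\label{e:geometric}
\rho^{\tau\wedge N}=1+(\rho-1)\sum_{m=0}^{N-1}\rho^m\mathbf1\{\tau>m\}.
\end{equation}
The terms with $m<H^2$ contribute $O(1)$, and Lemma~\ref{l:upper} with $Q=0$
bounds the others.

For the second, let $h(x)=e^{-x/4}+e^{(x-H)/4}$, which is at least $e^{-\de(x)/4}$
on $[0,H]$. By strict convexity, $\bE h(x+1-\xi)\ge(1+\kappa)h(x)$ with an
absolute constant $\kappa>0$. Thus $\rho^mh(X_m)-\kappa\sum_{j<m}\rho^jh(X_j)$ is
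a submartingale. Since $h\le3$ on $[0,H+1]$ and $\bE h(-\xi)\le3$, optional
stopping gives
\[
\kappa\,\bE_x\sum_{m<\tau\wedge N}\rho^mh(X_m)
\le\bE_x[\rho^{\tau\wedge N}h(X_{\tau\wedge N})]
\le3\,\bE_x\rho^{\tau\wedge N}.\qedhere
\]
\end{proof}

\section{Light cycles and long cycles}\label{s:first}

The following statement contains all of Theorem~\ref{t:main} apart from the
existence of a sufficiently light cycle. It says that, outside an event of small
probability, the rescaled weight and length are dominated by integrable densities.

\begin{theorem}\label{t:first}
Fix $K,\ep>0$ and let $c=c_\star+K/A^3$. There is $C_0=C_0(K,\ep)$ such that every
interval $I\subseteq[0,\infty)$ satisfies
\begin{align}
\limsup_{n\to\infty}\P\big(1/e<n\W_n\le c,\ (c-n\W_n)A^3\in I\big)
&\le\ep+C_0\int_I\frac{du}{(1+u)^2},\label{e:weight}\\
\limsup_{n\to\infty}\P\big(1/e<n\W_n\le c,\ \LL_n/A^3\in I\big)
&\le\ep+C_0\int_Ie^{-t}\,dt.\label{e:length}
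\end{align}
\end{theorem}

For the rest of the section, $\rho\equiv ce$ and
$H\equiv\lfloor A-K\rfloor-7$. We have
$\log\rho=\pi^2/(2A^2)+eK/A^3+O(A^{-4})$ and $H+6\le A-K-1$. So for large $n$,
\eqref{e:lambda} gives
\begin{equation}\label{e:subcritical}
\rho\lm_{H+6}\le e^{-1/H^3}.
\end{equation}

\subsection{First moment for climbs}

Call a path a \emph{climb} if its $c$-walk stays in $[0,H]$ before the last step
and ends above $H$. Let $D$ be the number of climbs in the graph.

\begin{lemma}\label{l:climbs}
$\E D\lesssim e^K$.
\end{lemma}

\begin{proof}
There are at most $n^{k+1}$ paths of length $k$, so Lemma~\ref{l:paths} gives
\[
\E D\le n\sum_{k<n}\rho^k\,\bE_0[e^{-X_k};\tau=k,\ X_k>H]
\le ne^{-H}\,\bE_0\rho^{\tau\wedge n}.
\]
Here $ne^{-H}\lesssim e^K$. By \eqref{e:subcritical}, Corollary~\ref{c:green}
applies with $\Lambda\lesssim1$.
\end{proof}

\subsection{Reflection of light cycles}

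The first step of the next proof adapts the extraction of subpaths in
\cite[\S4.1]{DSW}. The second is an elementary case of the known relation between
reflection and truncated variation \cite{GL,Milos}.

\begin{lemma}\label{l:push}
When the excursion of a $c$-light cycle is reflected in $[0,H]$, the pushes sum to
at most $2D$.
\end{lemma}

\begin{proof}
We first show that a path with $c$-gain at least $H+p$, where $p>0$, contains at
least $p$ climbs. Discard the part of the path before a minimum of its $c$-walk.
What remains has a nonnegative $c$-walk and gain at least $H+p$, so it begins with
a climb. Deleting its first edge destroys this climb and leaves a gain of at least
$H+p-1$. The claim follows by induction on $\lceil p\rceil$.

Now let $x$ be the excursion and $y$ its reflection. Cut time into stretches, each
of which starts at a zero of $y$ and contains no other zero. Consider a stretch
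starting at time $i$ whose downward pushes sum to $p>0$, and let $j$ be the time
of the last of them. Then $y_i=0$, $y_j=H$, and there is no upward push during
$(i,j]$, so $x_j-x_i=H+p$. Since $c\ge\mw$, the arc from $i$ to $j$ has $c$-gain
at least $H+p$, and so it contains at least $p$ climbs. Different stretches give
edge-disjoint arcs. Hence the downward pushes sum to at most $D$.

Finally, $x_j-y_j$ is the sum of the downward pushes up to time $j$ minus the sum
of the upward ones. At the time of the last upward push, if there is one,
$x_j-y_j=x_j\ge0$. So the upward pushes also sum to at most $D$.
\end{proof}

\subsection{Weight and length}

\begin{proof}[Proof of Theorem~\ref{t:first}]
By Lemma~\ref{l:climbs} there is an integer $Q=Q(K,\ep)$ with $\P(2D>Q)\le\ep$.
Call a cycle \emph{tame} if $1/e<\mw\le c$, its length exceeds $H^2$, and the
pushes of its excursion sum to at most $Q$. By Lemma~\ref{l:push} and
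Corollary~\ref{c:short}, the probability that $1/e<n\W_n\le c$ while the
\textsc{mmwc} is not tame is at most $\ep+o(1)$. It therefore suffices to bound
expected numbers of tame cycles.

For $j\ge1$, let $\mu_j(I)$ be the expected number of tame cycles with
$(c-\mw)A^3\in I$ and with length $k\in(jH^2,(j+1)H^2]$. For these $k$ the events
$\{\sigma=k,\ R_{k-1}\le Q\}$ are disjoint and imply $R_{jH^2}\le Q$. By
Lemma~\ref{l:upper},
\[
\sum_{jH^2<k\le(j+1)H^2}\bP_0(\sigma=k,\ R_{k-1}\le Q)
\lesssim_Q\lm_{H+6}^{jH^2}/H .
\]
For the same $k$, and for $s=c-u/A^3\in(1/e,c]$, we have
\[
ke^ks^{k-1}\lesssim jH^2(es)^{jH^2},\qquad
es\lm_{H+6}=\rho\lm_{H+6}\Big(1-\frac{u}{cA^3}\Big)\le e^{-(1+u)/H^3}.
\]
The first bound uses $\rho^{H^2}\lesssim1$, and the second uses
\eqref{e:subcritical} and $cA^3\le H^3$. As $|ds|=du/A^3\le du/H^3$,
Lemma~\ref{l:cycles} yields
\begin{equation}\label{e:master}
\mu_j(I)\lesssim_Q\frac{j}{H^2}\int_Ie^{-(1+u)j/H}\,du .
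\end{equation}

The two assertions are the two marginals of \eqref{e:master}. Summing over $j$,
and using $\sum_{j\ge1}je^{-jv}=(2\sinh(v/2))^{-2}\le v^{-2}$, gives
\eqref{e:weight}. Integrating over all $u\ge0$ instead gives
$\mu_j([0,\infty))\lesssim_Qe^{-j/H}/H$. If $I$ has endpoints
$\alpha\le\beta\le\infty$, then $k/A^3\in I$ forces
$\alpha-o(1)\le j/H\le\beta+o(1)$. The sum of $e^{-j/H}/H$ over these $j$
converges to $\int_Ie^{-t}\,dt$, which gives \eqref{e:length}.
\end{proof}

\section{Variance of good cycles}\label{s:second}

It remains to find a cycle with $\mw\le c_\star+O(A^{-3})$. We will choose large
integers $B$, $M$ and $\Delta$, in that order. In this section
\[
H\equiv\lfloor A\rfloor-\Delta,\qquad N\equiv BH^3,\qquad
\rho\equiv1/\lm_{H+1},\qquad c\equiv\rho/e .
\]
By \eqref{e:lambda}, $\rho-1\sim\pi^2/(2H^2)$, and both $\rho\lm_{H+6}$ and
$\rho\lm_{H+8}$ are $\exp\{O(H^{-3})\}$. Thus Corollary~\ref{c:green} applies with
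$\Lambda\lesssim_B1$, both in $[0,H]$ and in $[0,H+2]$. These estimates involve
$H$ but not $n$, so their constants do not depend on $\Delta$.

\subsection{Good cycles}

As in \cite[\S5]{DSW}, we count cycles that have restricted range and spend little
time near the ends of that range. Here a single inequality expresses the second
requirement.

\begin{dfn}
A $k$-cycle $\CC$ with $3\le k\le N$ is \emph{good} if
\begin{enumerate}[(i)]
\item $0\le g_c(\CC)\le1$, that is, $c(1-1/k)\le\mw\le c$;
\item its excursion $(x_0,\dots,x_{k-1})$ stays in $[0,H]$;
\item $\sum_{j<k}e^{-\de(x_j)/2}\le M$.
\end{enumerate}
Let $Z$ be the number of good cycles.
\end{dfn}

\begin{lemma}\label{l:mean}
For every sufficiently large $B$ there is $M=M(B)$ such that $\E Z\gtrsim B$ for
each fixed $\Delta$ and all large $n$.
\end{lemma}

\begin{proof}
Let $U=\sum_{m<\tau}e^{-\de(X_m)/2}$. In Lemma~\ref{l:cycles} we have
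$\theta_k(s)=1-o(1)$ uniformly for $k\le N$ and $s\le c$, and the integral of
$ke^ks^{k-1}$ over $[c(1-1/k),c]$ is at least $(1-1/e)\rho^k$. Therefore
\[
\E Z\ge\tfrac12\,\bE_0[\rho^\tau;\ X_\tau<0,\ 3\le\tau\le N,\ U\le M].
\]
By \eqref{e:geometric} and Lemma~\ref{l:lower},
\[
\bE_0[\rho^{\tau\wedge N};X_\tau<0]
\ge(\rho-1)\sum_{m<N}\rho^m\,\bP_0(\tau>m,\ X_\tau<0)
\gtrsim\frac{N}{H^3}=B .
\]
We remove three events from this expectation. The event $\{\tau\le2\}$ contributes
at most $\rho^2\le2$. The event $\{\tau>N\}$ contributes at most
$\rho^N\bP_0(\tau>N)\lesssim_B1/H$, by Lemma~\ref{l:upper}. For the event
$\{\tau\le N,\ U>M\}$, the Markov property and the two bounds of
Corollary~\ref{c:green} give
\begin{align*}
\bE_0[\rho^\tau U;\tau\le N]
&\le\bE_0\sum_{m<\tau\wedge N}\rho^me^{-\de(X_m)/2}\,
\bE_{X_m}\rho^{\tau\wedge N}\\
&\lesssim_B\bE_0\sum_{m<\tau\wedge N}\rho^me^{-\de(X_m)/2}\de(X_m)\lesssim_B1 .
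\end{align*}
So this event contributes at most $1$ once $M=M(B)$ is large. In all we have
removed at most $4$, and the lemma follows.
\end{proof}

\subsection{Variance bound}

\begin{lemma}\label{l:variance}
Given $B$ and $M$, there is $\Delta$ such that $\Var Z\le3\,\E Z$ for all large
$n$.
\end{lemma}

\begin{proof}
We first bound the sum of $e^{g_c(P)/2}$ over the arcs of a good cycle, and then
over the paths that could connect two such arcs. Both bounds use
\begin{equation}\label{e:ends}
|x-y|\le H+2-\de(x)-\de(y),\qquad x,y\in[0,H].
\end{equation}

\emph{Arcs.} Let $\CC$ be good. The differences $g_c-g_{\mw}$ on its edges are
nonnegative and sum to $g_c(\CC)\le1$. So the arc $P$ from position $i$ to
position $j$ satisfies $0\le g_c(P)-(x_j-x_i)\le1$. By \eqref{e:ends} and (iii),
\begin{equation}\label{e:arcs}
\Psi\equiv\sum_{\text{arcs }P\text{ of }\CC}e^{g_c(P)/2}
\lesssim e^{H/2}\Big(\sum_je^{-\de(x_j)/2}\Big)^2\le M^2e^{H/2}.
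\end{equation}
Moreover $|g_c(P)|\le H+1$ for every arc. Call a path \emph{narrow} if its length
is less than $N$ and its $c$-walk has range at most $H+1$. Then every arc of a
good cycle is narrow.

\emph{Connecting paths.} At most $n^{m-1}$ paths of length $m$ join two given
vertices $v\ne v'$. By Lemma~\ref{l:paths},
\[
\sum_{P:\,v\to v'}\E[e^{g_c(P)/2};P\text{ narrow}]
\le\Gamma\equiv\frac1n\sum_{m<N}\rho^m\,
\bE_0[e^{-X_m/2};\range(X_0,\dots,X_m)\le H+1].
\]
A walk from $0$ with range at most $H+1$ lies in $[0,H+2]$ after translation by
some integer $i\in[0,H+1]$. Let $\tau'$ and $\de'$ be the analogues of $\tau$ and
$\de$ for $[0,H+2]$. Using \eqref{e:ends} and Corollary~\ref{c:green} in that
interval,
\begin{equation}\label{e:connect}
n\Gamma\le\sum_{i=0}^{H+1}\bE_i\sum_{m<\tau'\wedge N}\rho^me^{(i-X_m)/2}
\lesssim_Be^{H/2}\sum_{i=0}^{H+1}e^{-\de'(i)/2}\de'(i)\lesssim e^{H/2}.
\end{equation}
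By \eqref{e:arcs} and \eqref{e:connect},
$\Psi\Gamma\lesssim_BM^2e^H/n\le M^2e^{-\Delta}$. Choose $\Delta$ so that
$\Psi\Gamma\le1/4$ for every good cycle.

\emph{Overlaps.} Fix a cycle $\CC$, condition on its weights, and suppose that
they make it good. The cycles sharing no edge with $\CC$ contribute at most $\E Z$
to the conditional mean of $Z$. The cycles all of whose edges lie in $\CC$
contribute at most $2$: they are $\CC$ and, in the undirected graph, its reversal.

Any other cycle is a concatenation $\CC'=P_1P_1'\cdots P_qP_q'$ with $q\ge1$. Here
each $P_i$ is an arc of $\CC$ (possibly reversed, in the undirected graph), and
the $P_i'$ are paths that share no edge with $\CC$ or with each other. If $\CC'$
is good, then each $P_i'$ is narrow and $e^{g_c(\CC')/2}\ge1$. By independence,
the conditional probability that $\CC'$ is good is at most
\[
\prod_{i=1}^qe^{g_c(P_i)/2}\;\E[e^{g_c(P_i')/2};P_i'\text{ narrow}].
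\]
The $P_i$ determine the endpoints of the $P_i'$. Summing first over the $P_i'$,
then over the $P_i$, and then over $q$, we find that these cycles contribute at
most $\sum_{q\ge1}(2\Psi\Gamma)^q\le1$.

Thus $\E[Z;\CC\text{ good}]\le(\E Z+3)\,\P(\CC\text{ good})$. Summing over $\CC$
gives $\E Z^2\le(\E Z+3)\,\E Z$.
\end{proof}

\begin{cor}\label{c:exists}
For each $\ep>0$ there is $K>0$ such that $\P(n\W_n>c_\star+K/A^3)\le\ep$ for all
large $n$.
\end{cor}

\begin{proof}
Given $B$, take $M$ from Lemma~\ref{l:mean} and $\Delta$ from
Lemma~\ref{l:variance}. Good cycles are $c$-light, so Chebyshev's inequality gives
$\P(n\W_n>c)\le\P(Z=0)\le3/\E Z\lesssim1/B$. This is at most $\ep$ for large $B$.
By \eqref{e:lambda}, $c\le c_\star+K/A^3$ for some $K=K(\Delta)$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\eta=\ep/20$. Take $K=K(\eta)$ from Corollary~\ref{c:exists} and
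$C_0=C_0(K,\eta)$ from Theorem~\ref{t:first}. Put $c=c_\star+K/A^3$ and
$C=\max\{1,K,C_0/\eta\}$. The event $n\W_n>c$ has probability at most $\eta$, so
consider the event $1/e<n\W_n\le c$.

On this event, the bounds in \eqref{e:tight} can fail only if
\[
(c-n\W_n)A^3\in[C,\infty),\quad\text{or}\quad
\LL_n/A^3\in[0,1/C],\quad\text{or}\quad
\LL_n/A^3\in[C,\infty).
\]
The event in \eqref{e:spread} requires that $(c-n\W_n)A^3$ lie in
$(K-I)\cap[0,\infty)$, or that $\LL_n/A^3$ lie in $I\cap[0,\infty)$. In each of
these five cases the integral in Theorem~\ref{t:first} is at most $1/C$, so the
case has probability at most $2\eta+o(1)$.

Consequently, the probability that $n\W_n>1/e$ and the bounds in \eqref{e:tight}
fail is at most $7\eta+o(1)$. The probability that $n\W_n>1/e$ and the event in
\eqref{e:spread} occurs is at most $5\eta+o(1)$. By Corollary~\ref{c:short},
conditioning on $n\W_n>1/e$ multiplies these bounds by at most $e$. Since
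$7e\eta<\ep$, the theorem follows.
\end{proof}

\end{document}
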